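\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Ess}{\mathrm{Ess}}

\begin{document}

\title{The critical curve of activated random walks:\\ optimal slope, strict monotonicity and analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taggi proved that the critical density of activated random walks, as a function of the deactivation rate $\lambda$, has slope at most $1/(\lambda(1+\lambda))$. On every vertex-transitive graph we lower this bound for all $\lambda$. For $\lambda\ge1$ our bound equals $(1+\lambda)^{-2}$ and is optimal among graph-independent bounds. We also show that the slope is at least $\iota(1+\lambda)^{-2}$, where $\iota\in[0,1)$ is the normalised Cheeger constant, so that the critical curve is strictly increasing on every nonamenable transitive graph. Finally, when $\iota$ exceeds a universal constant smaller than one, the curve is real-analytic.
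\end{abstract}

\section{Introduction}

Activated random walk (ARW) is a conservative particle system which serves as a test case for the theory of self-organised criticality; see \cite{Rolla} for a survey. Throughout, $G=(V,E)$ is an infinite, connected, vertex-transitive graph of finite degree $d$, with a root $o$. Every vertex starts with an independent Poisson number of active particles, of mean $\mu$. An active particle jumps to a uniform neighbour at rate one and, when alone, falls asleep at rate $\lambda$. A sleeping particle stays put until another particle arrives and wakes it. The system is \emph{active} if particles never stop jumping from $o$, and the \emph{critical density} is
\[
\mu_c(\lambda):=\inf\{\mu\ge0:\ \text{ARW is active with positive probability}\}.
\]
If $G$ is not unimodular, we define activity through the graphical representation, as in \cite[Section 6]{Taggi}.

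Much of the literature concerns the values of $\mu_c$. One has $\lambda/(1+\lambda)\le\mu_c(\lambda)\le1$ \cite{RS,Shellef,ST,Taggi19}, and the second inequality is strict on Euclidean lattices \cite{AFG}. Asymptotics for small and large $\lambda$ were obtained in \cite{AFG,KM}, and for large dimension in \cite{JKM}. On lattices, the threshold is the same for all ergodic initial laws \cite{RSZ}.

Less is known about the shape of the curve. It is non-decreasing \cite{RS}, and Taggi \cite[Theorem 1.1]{Taggi} proved that it is continuous on $(0,\infty)$, with slope at most
\begin{equation}\label{eq:old}
\frac1{\lambda(1+\lambda)}.
\end{equation}
We know of no published improvement of this bound. The same paper asks whether $\mu_c$ is strictly increasing and whether it is differentiable \cite[Open Problems 1 and 2]{Taggi}.

Our first theorem bounds the slope from both sides. Let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let
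\[
\iota:=\inf\Big\{\frac{|\partial S|}{d\,|S|}:\ S\subset V\text{ finite and non-empty}\Big\}.
\]
The graph is \emph{nonamenable} if $\iota>0$.

\begin{theorem}\label{thm:slope}
On any vertex-transitive graph and for all $0<\lambda<\lambda'<\infty$,
\begin{equation}\label{eq:main}
\iota\int_\lambda^{\lambda'}\frac{dt}{(1+t)^2}\ \le\ \mu_c(\lambda')-\mu_c(\lambda)\ \le\ \int_\lambda^{\lambda'}s(t)\,dt,
\qquad s(t):=\max_{k\in\N}\frac{k}{(1+t)^{k+1}}.
\end{equation}
In particular:
\begin{enumerate}
\item $\mu_c(\lambda)-\frac{\lambda}{1+\lambda}$ is non-increasing on $[1,\infty)$, since $s(t)=(1+t)^{-2}$ there;
\item if $G$ is nonamenable, then $\mu_c$ is strictly increasing on $(0,\infty)$.
\end{enumerate}
\end{theorem}

The ratio of $s(\lambda)$ to \eqref{eq:old} is always smaller than one. It is at most $1/2$ for $\lambda\le1$, and it tends to $1/e$ as $\lambda\to0$. For $\lambda\ge1$ no graph-independent improvement is possible. Indeed, the $d$-regular tree has $\iota=1-2/d$, so the two sides of \eqref{eq:main} give
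\[
\sup_G\big(\mu_c(\lambda')-\mu_c(\lambda)\big)=\frac{\lambda'}{1+\lambda'}-\frac{\lambda}{1+\lambda},\qquad 1\le\lambda<\lambda'.
\]
The interval $[1,\infty)$ in the first claim cannot be enlarged either. By \cite[Theorem 1]{JKM}, on $\Z^D$ and for fixed $\lambda$ one has $\mu_c(\lambda)-\frac\lambda{1+\lambda}=\frac{\lambda}{2D(1+\lambda)^2}+O(D^{-2})$, and the main term increases strictly on $(0,1]$.

\subsection{Differentiability}

Our second theorem answers the differentiability question on graphs with strong expansion.

\begin{theorem}\label{thm:analytic}
There is a universal constant $\iota_0<1$ with the following property. For any vertex-transitive graph with $\iota\ge\iota_0$ there is a function $\rho$, holomorphic in a complex neighbourhood of $[0,1]$, such that
\[
\mu_c(\lambda)=\rho\Big(\frac\lambda{1+\lambda}\Big)\qquad\text{for all }\lambda\in(0,\infty).
\]
In particular, $\mu_c$ is real-analytic on $(0,\infty)$, and its derivative is strictly positive.
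\end{theorem}

The hypothesis holds for all regular trees of large degree. It also holds for some Cayley graph of every finitely generated nonamenable group. This is because $1-\iota$ is at most the spectral radius of the random walk, which such a group can make arbitrarily small by a choice of generators \cite{Thom}.

\subsection{Proof method: Smoothed initial laws}

Like \cite{Taggi}, which adapts the method of Aizenman and Grimmett \cite{AG}, we compare the derivatives in $\lambda$ and in $\mu$ of the probability of an increasing event. Before doing so we change the initial law. We allow negative particle numbers, and choose a distribution which is almost invariant under the addition of one particle. By a version of the argument of \cite{RSZ}, the critical density is unaffected. This change is used in three ways.

\emph{First}, both derivatives can be written in terms of the number $I$ of chances that a decisive particle has to fall asleep. For the new law, the derivative in $\mu$ hardly depends on $I$. This gives the upper bound in \eqref{eq:main}.

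\emph{Second}, call a vertex essential if one more particle there makes the event occur. Suppose that $x$ is essential and its neighbour $y$ is not. We add a particle at $x$ and insert a jump from $x$ to $y$ at a suitable height of the stack. This produces a configuration of the kind counted by the derivative in $\lambda$. Thus one derivative counts the essential vertices, while the other dominates their edge boundary. This gives the lower bound in \eqref{eq:main}.

\emph{Third}, given the number of arrivals at each vertex, the instructions are nearly independent, except that certain strongly connected patterns are forbidden at the top of the stacks. These patterns generalise the cycles popped in Wilson's algorithm \cite{Wilson}. When $\iota$ is close to one they are rare, and a convergent expansion gives Theorem \ref{thm:analytic}.

One would like to show that $\mu_c$ has a positive derivative on every transitive graph. Our results fall short of this, and the following questions are not settled here.

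\textbf{Open Problem 1.} \emph{Prove a positive lower bound for the slope on all amenable transitive graphs, where the lower bound in \eqref{eq:main} vanishes. Find the optimal upper bound for $\lambda<1$.}

\textbf{Open Problem 2.} \emph{Prove differentiability without the assumption $\iota\ge\iota_0$.}

\emph{Organisation of the paper.} Section \ref{sec:rep} sets up the representation and Section \ref{sec:law} changes the initial law. Sections \ref{sec:russo} and \ref{sec:ineq} compute and compare the derivatives. Section \ref{sec:exp} contains the expansion. Both theorems are deduced in Section \ref{sec:proofs}.

\section*{Notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The letter $K$ always denotes a finite subset of $V$. Limits as $K\uparrow V$ are taken over the finite sets ordered by inclusion.
\begin{center}
\begin{tabular}{ll}
$p$, $q$ & $\lambda/(1+\lambda)$ and $1-p$\\
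$B_R(x)$, $B_R$ & balls of radius $R$ around $x$ and around $o$\\
$P$ & transition matrix of simple random walk, which is symmetric\\
$g_K(x,y)$ & Green function of the walk killed on leaving $K$\\
$\Gamma_K$ & $\sum_{x\in K}g_K(o,x)$, which tends to infinity as $K\uparrow V$\\
$\delta_x$ & configuration with a single particle, placed at $x$
\end{tabular}
\end{center}

\section{Graphical representation for signed configurations}\label{sec:rep}

\subsection{Instructions and odometers}

We use the Diaconis--Fulton representation \cite{RS} in the following form. Each vertex $x$ carries \emph{arrows} $J(x,i)$, $i\in\N$, which are uniform neighbours of $x$. It also carries \emph{marks} $\omega(x,i)$, $i\in\N_0$, which are Bernoulli variables with parameter $p$. All these \emph{instructions} are independent. The mark $\omega(x,i)$ equals one when the usual stack has at least one sleep instruction between its $i$th and $(i+1)$th jump instructions. We discard the null event that some neighbour of some $x$ appears only finitely often among the arrows at $x$.

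A \emph{configuration} is an element $\eta\in\Z^V$. A negative value stands for a hole, which absorbs particles until it is full. For $k\in\N_0^V$ let
\[
\In_k(x):=\#\{(y,i):\ 1\le i\le k(y),\ J(y,i)=x\}.
\]
We say that $k$ is \emph{stable at $x$} if
\begin{equation}\label{eq:stable}
\eta(x)+\In_k(x)-k(x)\le\omega(x,k(x)).
\end{equation}
To \emph{topple} $x$ is to increase $k(x)$ by one. The next lemma is the usual least action principle.

\begin{lemma}\label{lem:lap}
Start from $k=0$ and topple, in any order, vertices of $K$ at which $k$ is not stable. The procedure terminates. Its result $u_K=u_K^\eta$ is the least function which vanishes outside $K$ and is stable on $K$. It is non-decreasing in $K$ and $\eta$, and non-increasing in the marks.
\end{lemma}

\begin{proof}
A vertex is toppled only when it holds a particle, so only finitely many particles are involved. Suppose that the set of vertices toppled infinitely often is non-empty. Being finite, it would send infinitely many particles to some vertex outside it, which is impossible. Hence the procedure terminates.

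Let $k'$ be stable on $K$. If $k\le k'$ and $k(x)=k'(x)$ for some $x\in K$, then $k$ is stable at $x$. So the procedure never exceeds $k'$. This proves minimality, and the monotonicity statements follow from it.
\end{proof}

For $\eta\ge0$, the function $u_K$ is the jump odometer of ARW in $K$. Indeed, the procedure is a legal sequence once the remaining lone particles are put to sleep at the end. In general, the final configuration $\sigma_K:=\eta+\In_{u_K}-u_K$ satisfies, for $x\in K$,
\begin{equation}\label{eq:sigma}
\min\{\eta(x),0\}\le\sigma_K(x)\le1,\qquad\text{and}\qquad \sigma_K(x)\ge0\ \text{ if }u_K(x)\ge1 .
\end{equation}

\subsection{Activity}

Let $u:=\lim_{K\uparrow V}u_K$. If $u$ is infinite at a vertex, then \eqref{eq:stable} forces it to be infinite at the neighbours. So either $u\equiv\infty$, or $u$ is finite and stable everywhere. The second case occurs exactly when some $k\in\N_0^V$ is stable everywhere.

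Random configurations will always be i.i.d.\ and independent of the instructions. The event $\{u\equiv\infty\}$ is invariant under automorphisms, so it has probability zero or one. In the latter case we call $\eta$, or its law, \emph{active}. For Poisson laws this is the notion which defines $\mu_c$; see \cite{RS} and \cite[Lemma 2.3]{Taggi}.

\subsection{Free particles and shifts}\label{sec:shift}

Let $v_K^\zeta$ be the odometer of a configuration $\zeta$ when all marks are replaced by zero. If $\zeta\ge0$, we may move the particles out of $K$ one at a time. Hence $v_K^\zeta$ is the total occupation measure of independent walks killed on leaving $K$. The number of visits to $o$ of such a walk from $x$ has mean $g_K(x,o)$ and second moment at most $2g_K(x,o)g_K(o,o)$. Therefore
\begin{equation}\label{eq:free}
\EE\, v_K^\zeta(o)=\EE[\zeta(o)]\,\Gamma_K,\qquad \EE\big[v_K^\zeta(o)^2\big]\le \EE\big[\zeta(o)^2+2\zeta(o)\big]\,\Gamma_K^2 .
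\end{equation}
By Lemma \ref{lem:lap}, $u_K^\eta\le v_K^{\eta^+}$.

The instructions \emph{shifted by} $v\in\N_0^V$ are $J(x,v(x)+\cdot)$ and $\omega(x,v(x)+\cdot)$. We use two facts about them.
\begin{enumerate}
\item[(S1)] Suppose that $\eta+\In_v-v\le\xi$ at $x$, and that $k$ is stable at $x$ for $\xi$ and the shifted instructions. Then $v+k$ is stable at $x$ for $\eta$ and the original instructions.
\item[(S2)] The instructions shifted by $v_K^\zeta$ have the original law and are independent of the initial configurations.
\end{enumerate}
The first is immediate from \eqref{eq:stable}. The second holds because $\{v_K^\zeta=k\}$ is determined by $\zeta$ and the arrows $J(x,i)$ with $i\le k(x)$.

\section{Mass balance and change of the initial law}\label{sec:law}

The first two lemmas are versions of the Green function arguments of \cite{Shellef,ST}. They allow $p=0$.

\begin{lemma}[Mass balance]\label{lem:balance}
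Let $\eta(o)$ be integrable with mean $\mu$. Then
\begin{equation}\label{eq:balance}
\EE\, u_K(o)=\sum_{x\in K}g_K(o,x)\big(\mu-\EE\,\sigma_K(x)\big).
\end{equation}
Moreover, if $\limsup_{K\uparrow V}|\EE\,\sigma_K(o)-r|\le\delta$, then $\limsup_{K\uparrow V}|\EE\, u_K(o)/\Gamma_K-(\mu-r)|\le\delta$, and consequently $\mu\ge r-\delta$.
\end{lemma}

\begin{proof}
The function $U:=\EE\, u_K$ is finite by \eqref{eq:free}. The procedure reads $J(y,i)$ only at the $i$th toppling of $y$, so $\{u_K(y)\ge i\}$ is independent of $J(y,i)$. Hence $\EE\,\In_{u_K}=PU$, and $U-PU=\mu-\EE\,\sigma_K$ on $K$. Since $U$ vanishes outside $K$, we obtain \eqref{eq:balance}.

Fix $\delta'>\delta$. By transitivity there is $R$ such that $|\EE\,\sigma_K(x)-r|\le\delta'$ whenever $B_R(x)\subset K$. From any other vertex of $K$, the walk leaves $K$ within $R$ steps with probability at least $d^{-R}$. So those vertices contribute at most $Rd^R$ to $\Gamma_K$. As $\EE\,\sigma_K$ is bounded by \eqref{eq:sigma} and $\Gamma_K\to\infty$, the second claim follows.
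\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\eta(o)$ have finite variance. If $\limsup_{K\uparrow V}\EE\, u_K(o)/\Gamma_K>0$, then $\eta$ is active. This is the case whenever $\EE\,\eta(o)>1$, so $\mu_c\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:free} and the Paley--Zygmund inequality, there is $c>0$ such that $\PP(u_K(o)\ge c\,\Gamma_K)\ge c$ for arbitrarily large $K$. Hence $\PP(u(o)=\infty)>0$. The last claim follows from \eqref{eq:balance} and $\sigma_K\le1$.
\end{proof}

The next proposition extends the i.i.d.\ case of the universality theorem of \cite{RSZ} to signed configurations on transitive graphs. The two-stage toppling scheme is taken from that paper.

\begin{proposition}\label{prop:univ}
Let $\eta(o)$ and $\xi(o)$ be integrable, with $\EE\,\eta(o)<\EE\,\xi(o)$. If $\eta$ is active, then so is $\xi$.
\end{proposition}

\begin{proof}
Take $\eta$ and $\xi$ independent, and let $v_K:=v_K^{\eta-\xi}$ and $v:=\lim_K v_K$. Suppose that $v\equiv\infty$ almost surely. With zero marks, a toppled vertex ends up empty. By dominated convergence, Lemma \ref{lem:balance} then applies to $\eta-\xi$ with $p=r=\delta=0$. It gives $\EE[\eta(o)-\xi(o)]\ge0$, a contradiction. So $v$ is almost surely finite, and $\eta+\In_v-v\le\xi$ everywhere.

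The instructions shifted by $v_K$ converge coordinatewise to those shifted by $v$. By (S2), the latter have the original law and are independent of $\xi$. If $\xi$ is not active, then almost surely some $k\in\N_0^V$ is stable everywhere for $\xi$ and these instructions. By (S1), $v+k$ is stable everywhere for $\eta$, so $\eta$ is not active.
\end{proof}

\begin{definition}
For $\mu>-1$ and $\theta\in(0,1)$, the \emph{smoothed law} $\nu=\nu^{\mu,\theta}$ is the law of $X-1+Y$. Here $X$ is Poisson with mean $\mu+1$, and $Y$ is independent of $X$, with $\PP(Y=j)$ proportional to $\theta^{|j|}$ for $j\in\Z$.
\end{definition}

This law has mean $\mu$ and finite variance. Writing $\nu_j=\nu(\{j\})$ and $\nu_{>j}=\sum_{i>j}\nu_i$, we have
\begin{equation}\label{eq:nu}
\theta\le\frac{\nu_{j-1}}{\nu_j}\le\frac1\theta,\qquad \partial_\mu\nu_j=\nu_{j-1}-\nu_j,\qquad\partial_\mu\nu_{>j}=\nu_j\qquad(j\in\Z).
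\end{equation}
The first property is inherited from $Y$ and the other two from $X$. From now on $\eta$ has a smoothed law.

\begin{lemma}\label{lem:threshold}
The law $\nu^{\mu,\theta}$ is active if $\mu>\mu_c(\lambda)$, and is not active if $\mu<\mu_c(\lambda)$. It is active if and only if $\PP(u_K(o)\ge1)\to1$ as $K\uparrow V$.
\end{lemma}

\begin{proof}
For the first claim, use Proposition \ref{prop:univ} to compare with a Poisson law whose mean lies strictly between $\mu$ and $\mu_c$. If $\mu<0$, compare with the empty configuration instead.

Activity clearly implies $\PP(u_K(o)\ge1)\to1$. If the law is not active, then $L:=\sup_K\In_{u_{K\setminus\{o\}}}(o)$ is finite and independent of $\eta(o)$. With positive probability $\eta(o)\le-L$. On this event $u_{K\setminus\{o\}}$ is stable on $K$, so $u_K(o)=0$ for every $K$.
\end{proof}

\section{Formulas for the derivatives}\label{sec:russo}

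In this section and the next, $\theta$ is fixed and $K$ is a ball around $o$. Let
\[
\mathcal A:=\{u_K(o)\ge1\},\qquad\Psi(p,\mu):=\PP(\mathcal A).
\]

\begin{definition}
A vertex $x$ is \emph{essential} if, with the same instructions, $\mathcal A$ fails for $\eta$ and occurs for $\eta+\delta_x$. We denote by $\Ess\subset K$ the set of essential vertices.
\end{definition}

Fix $x\in K$. We describe $\mathcal A$ by toppling $x$ one step at a time, in the spirit of the successive weak stabilisations of \cite{ST,Taggi19}. For $i\in\N_0$, let $k^i$ be the least function which equals $i$ at $x$, vanishes outside $K$, and is stable on $K\setminus\{x\}$. Away from $x$, it is the odometer in $K\setminus\{x\}$ of $\eta$ plus the particles sent by the first $i$ arrows at $x$. In particular it is non-decreasing in $i$. Put
\[
Z_i:=\eta(x)+\In_{k^i}(x)-i,\qquad\omega_i:=\omega(x,i),\qquad T:=\min\{i:\ k^i(o)\ge1\}.
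\]
Since $K$ is connected, $k^i\to\infty$ on $K$, and so $T<\infty$.

\begin{lemma}\label{lem:A}
The event $\mathcal A$ occurs if and only if $Z_i>\omega_i$ for all $i<T$.
\end{lemma}

\begin{proof}
If $Z_i\le\omega_i$ for some $i<T$, then $k^i$ is stable on $K$, so $u_K(o)\le k^i(o)=0$. Conversely, suppose that $u_K(o)=0$ and let $i=u_K(x)$. Then $k^i\le u_K$, which gives both $i<T$ and $Z_i\le\sigma_K(x)\le\omega_i$.
\end{proof}

On $\{T\ge1\}$ define $j\in\Z$ by
\[
\min_{i<T}Z_i=\eta(x)-j+1,
\]
and let $I$ be the number of indices $i<T$ which attain this minimum. The variables $T$ and $j$, and the set of minimisers, do not depend on $\eta(x)$ or on the marks at $x$. We write $\EE_x$ for the expectation restricted to $\{T\ge1\}$, with $T,j,I$ referring to the vertex $x$.

The following is the counterpart of the Russo formula in \cite{Taggi}.

\begin{proposition}\label{prop:russo}
The function $\Psi$ is continuously differentiable on $(0,1)\times(-1,\infty)$, with
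\[
-\partial_p\Psi=\sum_{x\in K}\EE_x\big[\nu_j\,Iq^{I-1}\big],\qquad\partial_\mu\Psi=\EE|\Ess|.
\]
Moreover,
\begin{equation}\label{eq:ess}
\PP(x\in\Ess)=\EE_x\big[\nu_j(1-q^I)+\nu_{j-1}q^I\big].
\end{equation}
\end{proposition}

\begin{proof}
On $\{T\ge1\}$, Lemma \ref{lem:A} shows that $\mathcal A$ occurs exactly when $\eta(x)>j$, or when $\eta(x)=j$ and all $I$ minimisers have mark zero. Hence
\begin{equation}\label{eq:cond}
\PP(\mathcal A)=\PP(T=0)+\EE_x\big[\nu_{>j}+\nu_jq^I\big].
\end{equation}
Adding a particle at $x$ replaces $j$ by $j-1$ in this formula. Taking the difference gives \eqref{eq:ess}.

Now give every vertex of $K$ its own parameters $(p_x,\mu_x)$. The law of $(T,j,I)$ does not involve the parameters at $x$. Since $Iq^{I-1}\le1/p$, we may differentiate \eqref{eq:cond} under the expectation. By \eqref{eq:nu}, the derivatives in $p_x$ and $\mu_x$ are $-\EE_x[\nu_jIq^{I-1}]$ and the right-hand side of \eqref{eq:ess}.

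These derivatives are jointly continuous in all the parameters. Indeed, $(T,j,I)$ is almost surely found by reading finitely many coordinates. So, up to an event of arbitrarily small probability, the space splits into finitely many cylinders on which this triple is constant. Its law is therefore continuous in total variation. The chain rule completes the proof.
\end{proof}

\section{Two differential inequalities}\label{sec:ineq}

\subsection{Insertion of a jump}

The next lemma relates the derivative in $p$ to the edge boundary of $\Ess$.

\begin{lemma}[Insertion lemma]\label{lem:insert}
For every $x\in K$,
\[
\frac{\theta^2}{d}\sum_{y\sim x}\PP(x\in\Ess,\ y\notin\Ess)\le\EE_x\big[\nu_j\,Iq^{I-1}\big].
\]
\end{lemma}

\begin{proof}
If $x=o$, then $T=I=1$, and the claim follows from \eqref{eq:ess} and \eqref{eq:nu}. Assume that $x\ne o$, and fix $y\sim x$. Let $Z_i'$ and $T'$ be defined like $Z_i$ and $T$, for the configuration $\eta+\delta_y$. By monotonicity, $Z'_i\ge Z_i$ and $T'\le T$.

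Suppose that $x\in\Ess$ and $y\notin\Ess$. Then $\mathcal A$ occurs for $\eta+\delta_x$ and fails for $\eta+\delta_y$. By Lemma \ref{lem:A}, $Z_i\ge\omega_i$ for all $i<T$, and there is a largest index $n<T'$ with $Z'_n\le\omega_n$. It follows that
\begin{equation}\label{eq:tight}
Z_n=Z_n'=\omega_n .
\end{equation}
Let $D_{n,y}$ be the event that $x\in\Ess$, $y\notin\Ess$, and this largest index equals $n$.

We modify a realisation in $D_{n,y}$ as follows. We add a particle at $x$. In the stacks at $x$, we insert an arrow to $y$ at position $n+1$ and an arbitrary mark at position $n$, moving the subsequent entries up by one. Let $F_{n,y}$ be the set of all realisations obtained in this way. The inserted arrow has probability $1/d$, and the inserted mark is unconstrained. So \eqref{eq:nu} gives
\begin{equation}\label{eq:cost}
\PP(F_{n,y})\ge\frac\theta d\,\PP(D_{n,y}).
\end{equation}

Denote the quantities of the modified realisation by hats. For $i\le n$, the first $i$ arrows at $x$ are unchanged. For $i\ge n$, the first $i+1$ new arrows have the same effect away from $x$ as the first $i$ old arrows together with an extra particle at $y$. As $x\ne o$, we obtain $\hat T=T'+1$ and
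\[
\hat Z_i=Z_i+1\quad(i\le n),\qquad\qquad \hat Z_{i+1}=Z'_i,\quad\hat\omega_{i+1}=\omega_i\quad(i\ge n).
\]
Using \eqref{eq:tight} and the maximality of $n$, we deduce that
\[
\hat Z_{n+1}=\hat\omega_{n+1},\qquad\hat Z_n=\hat Z_{n+1}+1,\qquad\hat Z_i>\hat\omega_i\ \text{ for all other }i<\hat T .
\]
According to whether $\hat\omega_{n+1}$ is one or zero, the modified realisation thus has one of two properties:
\begin{enumerate}
\item[(a)] $\min_{i<\hat T}\hat Z_i=1$, and exactly one minimiser has mark one;
\item[(b)] $\min_{i<\hat T}\hat Z_i=0$, the minimiser is unique, and it has mark zero.
\end{enumerate}
In both cases the distinguished minimiser is $n+1$. So the modified realisation determines $n$, and then also $y=\hat J(x,n+1)$. The events $F_{n,y}$ are therefore pairwise disjoint. Adding the probabilities of (a) and (b), we find
\[
\sum_{n,y}\PP(F_{n,y})\le\EE_x\big[\nu_j\,Ipq^{I-1}+\nu_{j-1}\,q\,\mathbf 1\{I=1\}\big]\le\frac1\theta\,\EE_x\big[\nu_j\,Iq^{I-1}\big].
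\]
Together with \eqref{eq:cost}, this proves the lemma.
\end{proof}

\subsection{Comparison of the derivatives}

\begin{theorem}[Differential inequalities]\label{thm:ineq}
Let $\kappa(p):=\max_{k\in\N}kq^{k-1}$. For all $p\in(0,1)$ and $\mu>-1$,
\[
\theta^2\iota\;\partial_\mu\Psi\ \le\ -\partial_p\Psi\ \le\ \frac{\kappa(p)}{\theta}\;\partial_\mu\Psi .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ess} and \eqref{eq:nu}, $\PP(x\in\Ess)\ge\theta\,\EE_x[\nu_j]$. Also $\EE_x[\nu_jIq^{I-1}]\le\kappa(p)\,\EE_x[\nu_j]$. Summing over $x$ and using Proposition \ref{prop:russo} gives the second inequality. For the first, we sum Lemma \ref{lem:insert} over $x$ and use that $\Ess$ is finite:
\[
-\partial_p\Psi\ \ge\ \frac{\theta^2}d\,\EE|\partial\Ess|\ \ge\ \theta^2\iota\,\EE|\Ess|\ =\ \theta^2\iota\;\partial_\mu\Psi.\qedhere
\]
\end{proof}

\section{An expansion for the final density}\label{sec:exp}

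This section is needed only for Theorem \ref{thm:analytic}. Here $K$ is an arbitrary finite set. Let $N_K:=\eta+\In_{u_K}$, viewed as a function on $K$; it counts the arrivals at each vertex, including the initial value. Let
\[
\mathcal D:=\{p\in\mathbb C:\ |p|+|1-p|<2\},
\]
an open neighbourhood of $[0,1]$. We will prove the following statement.

\begin{proposition}\label{prop:local}
There is a universal $\iota_0<1$ such that, if $\iota\ge\iota_0$, some holomorphic function $\rho$ on $\mathcal D$ has the following property. For all $p\in(0,1)$ and $\delta>0$ there are $\theta\in(0,1)$ and $R\in\N$ such that
\[
\big|\PP(\sigma_K(o)=1\mid N_K=n)-\rho(p)\big|\le\delta
\]
for all $\mu>-1$, all $K\supset B_R$, and all $n\in\Z^K$ with $n\ge R$ on $B_R$.
\end{proposition}

\subsection{Removable sets}

For $t\in\Z$, put $f_x(t):=t-\omega(x,t-1)$ if $t\ge1$, and $f_x(t):=0$ otherwise. This function is non-decreasing, and $k$ is stable at $x$ if and only if $k(x)\ge f_x(\eta(x)+\In_k(x))$. For $n\in\Z^K$, let $f(n)$ be the function $x\mapsto f_x(n(x))$, extended by zero outside $K$. Minimality gives $u_K=f(N_K)$. In particular,
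\begin{equation}\label{eq:top}
\sigma_K(x)=\omega(x,N_K(x)-1)\qquad\text{if }N_K(x)\ge1 .
\end{equation}

Fix $n\in\Z^K$. A \emph{slot} is a pair $(y,i)$ with $y\in K$ and $1\le i\le n(y)$. We regard it as a directed edge from $y$ to $J(y,i)$. A set $\Lambda$ of slots is then a directed multigraph, and we denote its in-degrees by $m_\Lambda$.

\begin{definition}
A non-empty set $\Lambda$ of slots is \emph{removable} if
\[
f_y\big(n(y)-m_\Lambda(y)\big)<i\le f_y\big(n(y)\big)\qquad\text{for all }(y,i)\in\Lambda .
\]
\end{definition}

This notion depends on $n$ and on the instructions, but not on $\eta$.

\begin{lemma}\label{lem:removable}
We have $N_K=n$ if and only if $\eta=n-\In_{f(n)}$ on $K$ and no set is removable.
\end{lemma}

\begin{proof}
The first condition is necessary because $u_K=f(N_K)$. Assume that it holds. Then $f(n)$ is stable on $K$, so $u_K\le f(n)$, and $N_K=n$ exactly when $u_K=f(n)$.

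If $u_K\ne f(n)$, let $\Lambda$ consist of the slots $(y,i)$ with $u_K(y)<i\le f_y(n(y))$. Then $N_K=n-m_\Lambda$, so $u_K=f(n-m_\Lambda)$ and $\Lambda$ is removable.

Conversely, let $\Lambda$ be removable and put $k:=f(n-m_\Lambda)\le f(n)$. The slots of $\Lambda$ are used by $f(n)$ but not by $k$. Hence $k\ne f(n)$, and $\eta+\In_k\le n-m_\Lambda$ on $K$. So $k$ is stable on $K$, and $u_K\ne f(n)$.
\end{proof}

Since $f_y$ is monotone, a union of removable sets is removable. If $(y,i)$ belongs to a removable set $\Lambda$, then
\begin{equation}\label{eq:depth}
m_\Lambda(y)\ge1\qquad\text{and}\qquad n(y)-m_\Lambda(y)\le i\le n(y).
\end{equation}
Moreover, a minimal removable set is strongly connected. To see this, take a strong component which no edge enters from outside. By \eqref{eq:depth} it contains an edge. Its edges form a removable set, since the in-degrees on the component are unchanged.

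\begin{definition}
A \emph{pattern} $\gamma$ consists of a set $\Lambda$ of slots, values for the arrows in $\Lambda$, and values for the marks
\[
\omega(y,n(y)-1-t),\qquad y\in A(\gamma),\quad0\le t\le\min\{m_\Lambda(y),\,n(y)-1\},
\]
which make $\Lambda$ removable and strongly connected. Here $A(\gamma)$ is the vertex set of $\Lambda$. The \emph{size} of $\gamma$ is $|\gamma|:=|\Lambda|$.
\end{definition}

We identify $\gamma$ with the corresponding cylinder event. We have $|A(\gamma)|\le|\gamma|$, and at most $2|\gamma|$ marks are prescribed. For $U\subset K$, let $\chi_U$ be the indicator that no removable set consists of slots at vertices of $U$. It depends only on the instructions at vertices of $U$.

\begin{lemma}\label{lem:rec}
There are integers $c(\gamma)$, with $|c(\gamma)|\le2^{|\gamma|}$, such that for all $x\in U\subset K$,
\begin{equation}\label{eq:rec}
\chi_U=\chi_{U\setminus\{x\}}+\sum_{\gamma:\ x\in A(\gamma)\subset U}c(\gamma)\,\mathbf 1_\gamma\;\chi_{U\setminus A(\gamma)} .
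\end{equation}
\end{lemma}

\begin{proof}
Let $r(\Lambda)$ be the indicator that $\Lambda$ has no removable subset, and let
\[
c(\Lambda):=\sum_{\Lambda'\subset\Lambda}(-1)^{|\Lambda\setminus\Lambda'|}\,r(\Lambda').
\]
On a pattern $\gamma$ with slot set $\Lambda$ this is a constant, which we call $c(\gamma)$. By M\"obius inversion, $\chi_U$ is the sum of $c(\Lambda)$ over all sets of slots at vertices of $U$.

If some slot of $\Lambda$ lies in no minimal removable subset of $\Lambda$, then the terms of $c(\Lambda)$ cancel in pairs. So, when $c(\Lambda)\neq0$, every connected component of $\Lambda$ is removable and strongly connected. Since minimal removable sets are connected, both $r$ and $c$ are multiplicative over vertex-disjoint sets. The sets with no slot at $x$ contribute $\chi_{U\setminus\{x\}}$. Grouping the other sets by their component at $x$ gives the sum in \eqref{eq:rec}.
\end{proof}

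\subsection{Counting patterns}

\begin{lemma}\label{lem:count}
Let $\varepsilon:=1-\iota$. There is a universal constant $C$ such that, for all $K$, $n$, $x$ and $M$, at most $(C\varepsilon^{1/4}d)^M$ patterns of size $M$ have $x\in A(\gamma)$.
\end{lemma}

\begin{proof}
For a finitely supported function $l$ with values in $\N_0$, write $l!$ for the product of the factorials of its values. A directed multigraph on $G$ is such a function $h$ on the directed edges.

\emph{Step 1: rare steps.} Every finite induced subgraph of $G$ has average degree at most $\varepsilon d$, so it has a vertex of degree at most $\varepsilon d$. Delete such vertices one at a time, orienting the remaining edges away from the deleted vertex. By compactness, we obtain an orientation of $G$ with all out-degrees at most $\varepsilon d$. Call a step \emph{rare} if it follows this orientation. Then $P=Q+Q^*$, where $Q$ has row sums at most $\varepsilon$ and column sums at most one. By the Schur test, $\|P\|\le2\sqrt\varepsilon$ on $\ell^2(V)$.

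\emph{Step 2: multigraphs with given degrees.} Let $l,t\in\N_0^V$ both have total mass $L$, and let $h$ range over the multigraphs with out-degrees $l$ and in-degrees $t$. The multinomial theorem gives
\[
L!\sum_h\frac1{h!}\prod_y l(y)^{l(y)/2}\,t(y)^{t(y)/2}\le\Big(\sum_y\sum_{z\sim y}\sqrt{l(y)t(z)}\Big)^L\le(d\,\|P\|\,L)^L .
\]
Since $k!\le k^k\le3^kk!$, it follows that
\begin{equation}\label{eq:perm}
\sum_h\frac{\sqrt{l!\,t!}}{h!}\le(6\sqrt\varepsilon\,d)^L .
\end{equation}

\emph{Step 3: from patterns to multigraphs.} A pattern of size $M$ induces a strongly connected multigraph $h$ with $M$ edges. Let $m$, $m^+$ and $D=m+m^+$ be its in-degrees, out-degrees and total degrees. By \eqref{eq:depth}, the slots at $y$ are chosen among $m(y)+1$ candidates. There are at most $2^{2M}$ choices for the slots, $m^+!/h!$ for the arrows, and $2^{2M}$ for the marks. Also $m^+(y)\le m(y)+1$, so $(m^+(y)!)^2\le2^{m(y)}D(y)!$. Hence at most $2^{5M}\sqrt{D!}/h!$ patterns induce $h$.

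\emph{Step 4: choice of a spanning tree.} Being strongly connected, $h$ can be built from the vertex $x$ by successively adding \emph{ears}. An ear is a path, possibly closed, whose endpoints are already present and whose inner vertices are new. Ignoring the directions of its edges, we can traverse an ear in two ways. In one of them at least half of the steps are rare. Choose that way, and keep all edges of the ear except the last one.

The kept edges form a spanning tree $\mathcal T$ rooted at $x$. Suppose that it has $a$ edges, of which $b$ are rare steps from parent to child. The remaining edges form a multigraph $h'\le h$ with $L=M-a$ edges, one for each ear. By construction,
\begin{equation}\label{eq:half}
b+L\ge M/2 .
\end{equation}

\emph{Step 5: summation.} Let $z(y)$ be the number of children of $y$ in $\mathcal T$, and let $l$ and $t$ be the out-degrees and in-degrees of $h'$. Then $D(y)!\le4^{D(y)}z(y)!\,l(y)!\,t(y)!$, so that
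\[
\frac{\sqrt{D!}}{h!}\le4^M\,z!\,\frac{\sqrt{l!\,t!}}{h'!}.
\]
Given $\mathcal T$, there are at most $2^M$ choices for the directions of its edges in $h$, and $\binom Ma^2\le4^M$ choices for $(l,t)$. By \eqref{eq:perm}, the sum of $\sqrt{D!}/h!$ over all $h$ with tree $\mathcal T$ is at most $32^M(6\sqrt\varepsilon\,d)^L\,z!$.

The factor $z!$ counts the orderings of the children. An ordered tree in $G$ is specified by a plane tree, the set of its rare steps, and the steps themselves. So the sum of $z!$ over trees with given $a$ and $b$ is at most $4^a2^a\varepsilon^bd^a$. By \eqref{eq:half}, $\varepsilon^{b+L/2}\le\varepsilon^{M/4}$. Summing over the at most $4^M$ pairs $(a,b)$ and using Step 3 proves the lemma.
\end{proof}

Fix $\iota_0<1$ such that $256\,C(1-\iota_0)^{1/4}\le1/9$, and assume that $\iota\ge\iota_0$. Then, for all $K$, $n$ and $x$,
\begin{equation}\label{eq:small}
\sum_{\gamma:\ x\in A(\gamma),\ |\gamma|=M}(256/d)^{M}\le9^{-M},\qquad\text{and}\qquad\sum_{M\ge1}9^{-M}=\frac18 .
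\end{equation}

\subsection{The function $\rho$}

If $\gamma$ prescribes $a_1$ marks equal to one and $a_0$ equal to zero, set
\[
w_p(\gamma):=c(\gamma)\,d^{-|\gamma|}\,p^{a_1}(1-p)^{a_0}.
\]
For $p\in(0,1)$ this equals $c(\gamma)\PP(\gamma)$. For $p\in\mathcal D$ we have $|w_p(\gamma)|\le(8/d)^{|\gamma|}$.

Label the slots and marks at $y$ by their depth below $n(y)$. If $B_M(x)\subset K$ and $n>M$ on $B_M(x)$, then the patterns of size $M$ through $x$, and their weights, do not depend on $K$ or $n$. We call them \emph{bulk patterns}. They also satisfy \eqref{eq:small}.

Consider complex functions $\beta(S,x)$, where $S\subset V$ is finite and $x\notin S$. For a finite set $A$ disjoint from $S$, listed as $x_1,x_2,\dots$ according to a fixed enumeration of $V$, put
\[
\beta(S,A):=\prod_i\beta(S\cup\{x_1,\dots,x_{i-1}\},x_i).
\]
Define, with the sum running over bulk patterns,
\[
(\Phi_p\beta)(S,x):=\Big(1+\sum_{\gamma:\ x\in A(\gamma),\ A(\gamma)\cap S=\emptyset}w_p(\gamma)\,\beta\big(S\cup\{x\},A(\gamma)\setminus\{x\}\big)\Big)^{-1}.
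\]
On the ball $\|\beta\|_\infty\le2$, \eqref{eq:small} shows that the sum has modulus at most $1/8$ and is $\frac18$-Lipschitz in $\beta$. So, for every $p\in\mathcal D$, the map $\Phi_p$ sends this ball into itself and is $\frac12$-Lipschitz. Let $\beta_p$ be its unique fixed point there. Each $\beta_p(S,x)$ is holomorphic on $\mathcal D$, being the uniform limit of the iterates started from $\beta\equiv1$. We set
\begin{equation}\label{eq:rho}
\rho(p):=\beta_p(\emptyset,o)\Big(p+{\sum_\gamma}^{*}\,w_p(\gamma)\,\beta_p\big(\{o\},A(\gamma)\setminus\{o\}\big)\Big).
\end{equation}
The starred sum runs over the bulk patterns through $o$ which prescribe $\omega(o,n(o)-1)=1$. It converges uniformly by \eqref{eq:small}, so $\rho$ is holomorphic on $\mathcal D$.

\subsection{Proof of Proposition \ref{prop:local}}

We use the induction on ratios of partition functions which is familiar from lattice gases and the Lov\'asz local lemma; see \cite{SS}. Let $p\in(0,1)$ and $\theta\ge1/2$. Given $K$ and $n$, put
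\[
W:=\prod_{x\in K}\nu_{\,n(x)-\In_{f(n)}(x)}>0,\qquad\Xi_U:=\EE[W\chi_U].
\]
By Lemma \ref{lem:removable}, $\PP(N_K=n,\,F)=\EE[W\chi_K\mathbf 1_F]$ for every event $F$ depending on the instructions.

By \eqref{eq:nu}, changing one arrow multiplies $W$ by a factor in $[\theta^2,\theta^{-2}]$. Changing a mark $\omega(y,n(y)-1)$ multiplies it by a factor in $[\theta,\theta^{-1}]$. The other marks do not affect $W$. Hence, if $U\cap A(\gamma)=\emptyset$,
\[
\EE[W\mathbf 1_\gamma\,\chi_U]=\tau_\gamma\,\PP(\gamma)\,\Xi_U\qquad\text{for some }\tau_\gamma\in[\theta^{3|\gamma|},\theta^{-3|\gamma|}],
\]
where $\tau_\gamma$ may depend on $U$. Multiplying \eqref{eq:rec} by $W$ and taking expectations, we get
\begin{equation}\label{eq:ratio}
\frac{\Xi_U}{\Xi_{U\setminus\{x\}}}=1+\sum_{\gamma:\ x\in A(\gamma)\subset U}\tau_\gamma\,w_p(\gamma)\,\frac{\Xi_{U\setminus A(\gamma)}}{\Xi_{U\setminus\{x\}}}.
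\end{equation}

We claim that $0<\Xi_U\le\Xi_{U\setminus\{x\}}\le2\,\Xi_U$ for all $x\in U\subset K$. The middle inequality is clear, and $\Xi_\emptyset>0$. If the claim holds for smaller sets, the last ratio in \eqref{eq:ratio} is at most $2^{|\gamma|}$. The sum then has modulus at most $1/8$ by \eqref{eq:small}, and the claim follows by induction.

Suppose now that the conclusion of the proposition fails for some $p$ and $\delta$. For each $\ell\ge2$, choose $\mu$, $K$ and $n$ which violate it with $\theta=1-1/\ell$ and $R=\ell$. For fixed $(S,x)$, the ratio
\[
\beta^{(\ell)}(S,x):=\Xi_{K\setminus(S\cup\{x\})}\big/\,\Xi_{K\setminus S}
\]
lies in $[1,2]$. Along a subsequence, all these ratios converge to a function $\beta$.

Take $U=K\setminus S$ in \eqref{eq:ratio}, and let $\ell\to\infty$ along this subsequence. The patterns through $x$ of any given size are eventually the bulk patterns, and their factors $\tau_\gamma$ tend to one. The contribution of large patterns is uniformly small by \eqref{eq:small}. Hence $\beta=\Phi_p\beta$, and so $\beta=\beta_p$.

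Finally, multiply \eqref{eq:rec}, with $U=K$ and $x=o$, by $W\omega(o,n(o)-1)$ and take expectations. By \eqref{eq:top}, there is $\tau\in[\theta,\theta^{-1}]$ such that
\[
\PP(\sigma_K(o)=1\mid N_K=n)=\frac{\Xi_{K\setminus\{o\}}}{\Xi_K}\Big(\tau p+\sum_\gamma\tau_\gamma\,w_p(\gamma)\,\frac{\Xi_{K\setminus A(\gamma)}}{\Xi_{K\setminus\{o\}}}\Big).
\]
Here the sum is over the patterns through $o$ which prescribe $\omega(o,n(o)-1)=1$. By the same limiting argument, the right-hand side converges to \eqref{eq:rho}. This contradicts the choice of $\mu$, $K$ and $n$. \qed

\section{Proof of Theorems \ref{thm:slope} and \ref{thm:analytic}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $p<p'$ correspond to $\lambda<\lambda'$, and fix $\theta\in(0,1)$. We write $\Psi_L$ for the function $\Psi$ associated with $K=B_L$. By Lemma \ref{lem:threshold}, the smoothed law is active exactly when $\Psi_L\to1$ as $L\to\infty$.

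For the upper bound, take $\mu>\mu_c(\lambda)$ and set
\[
\mu(t):=\mu+\frac1\theta\int_p^t\kappa(r)\,dr,\qquad t\in[p,p'].
\]
By Theorem \ref{thm:ineq}, $t\mapsto\Psi_L(t,\mu(t))$ is non-decreasing. At $t=p$ it tends to one as $L\to\infty$, so the same holds at $t=p'$. Lemma \ref{lem:threshold} then gives $\mu_c(\lambda')\le\mu(p')$. Letting $\mu\downarrow\mu_c(\lambda)$ and $\theta\uparrow1$, and substituting $r=t/(1+t)$, we obtain
\[
\mu_c(\lambda')-\mu_c(\lambda)\le\int_p^{p'}\kappa(r)\,dr=\int_\lambda^{\lambda'}s(t)\,dt .
\]

For the lower bound, take $\mu'>\mu_c(\lambda')$ and set $\mu(t):=\mu'-\theta^2\iota\,(p'-t)>-1$. Now Theorem \ref{thm:ineq} shows that $t\mapsto\Psi_L(t,\mu(t))$ is non-increasing on $[p,p']$. It tends to one at $t=p'$, hence also at $t=p$. Therefore $\mu_c(\lambda)\le\mu'-\theta^2\iota\,(p'-p)$. Let $\mu'\downarrow\mu_c(\lambda')$ and $\theta\uparrow1$. Since $p'-p=\int_\lambda^{\lambda'}(1+t)^{-2}dt$, this proves \eqref{eq:main}.
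\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $\iota_0$ and $\rho$ be as in Proposition \ref{prop:local}. Fix $p\in(0,1)$, and note that $\rho(p)\in[0,1]$, as it is a limit of probabilities. Given $\delta>0$, take $\theta$ and $R$ from that proposition.

Suppose that $\nu^{\mu,\theta}$ is active. Then $N_K\to\infty$ on $B_R$ almost surely. By Proposition \ref{prop:local}, \eqref{eq:sigma} and dominated convergence, $\limsup_{K\uparrow V}|\EE\,\sigma_K(o)-\rho(p)|\le\delta$. Lemma \ref{lem:balance} gives
\begin{equation}\label{eq:growth}
\limsup_{K\uparrow V}\Big|\frac{\EE\, u_K(o)}{\Gamma_K}-\big(\mu-\rho(p)\big)\Big|\le\delta ,
\end{equation}
and in particular $\mu\ge\rho(p)-\delta$. This applies to every $\mu>\mu_c(\lambda)$, so $\mu_c(\lambda)\ge\rho(p)-\delta$.

Conversely, let $\mu>\rho(p)+\delta$ and let $\eta$ have law $\nu^{\mu,\theta}$. Let $\zeta$ be an independent Poisson configuration of mean one. Then $\eta+\zeta$ has law $\nu^{\mu+1,\theta}$, which is active by Lemma \ref{lem:criterion}. As in \cite{Taggi19}, we first move the additional particles out of $K$. By (S1),
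\[
u_K^{\eta+\zeta}\le v_K^\zeta+\tilde u_K,
\]
where $\tilde u_K$ is the odometer of $\eta$ for the instructions shifted by $v_K^\zeta$. By (S2), $\tilde u_K$ has the law of $u_K^\eta$. Using \eqref{eq:free}, and \eqref{eq:growth} for $\eta+\zeta$, we get
\[
\liminf_{K\uparrow V}\frac{\EE\, u_K^\eta(o)}{\Gamma_K}\ge\big(\mu+1-\rho(p)-\delta\big)-1>0 .
\]
So $\eta$ is active by Lemma \ref{lem:criterion}, and $\mu\ge\mu_c(\lambda)$ by Lemma \ref{lem:threshold}. Hence $\mu_c(\lambda)\le\rho(p)+\delta$.

Since $\delta$ is arbitrary, $\mu_c(\lambda)=\rho(\lambda/(1+\lambda))$. The derivative is positive by Theorem \ref{thm:slope}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991).

\bibitem{AFG} A. Asselah, N. Forien and A. Gaudilli\`ere, The critical density for activated random walks is always less than 1. \emph{Ann. Probab.} 52 (2024).

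\bibitem{JKM} M. Junge, H. Kaufman and J. Meisel, Mean-field limit for activated random walk on the integer lattice. arXiv:2509.10616.

\bibitem{KM} H. Kaufman and J. Meisel, Asymptotic behavior of the critical density of activated random walk. arXiv:2512.00720.

\bibitem{Rolla} L. T. Rolla, Activated random walks on $\Z^d$. \emph{Probab. Surv.} 17 (2020).

\bibitem{RS} L. T. Rolla and V. Sidoravicius, Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\Z$. \emph{Invent. Math.} 188 (2012).

\bibitem{RSZ} L. T. Rolla, V. Sidoravicius and O. Zindy, Universality and sharpness in activated random walks. \emph{Ann. Henri Poincar\'e} 20 (2019).

\bibitem{SS} A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005).

\bibitem{Shellef} E. Shellef, Nonfixation for activated random walks. \emph{ALEA} 7 (2010).

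\bibitem{ST} A. Stauffer and L. Taggi, Critical density of activated random walks on transitive graphs. \emph{Ann. Probab.} 46 (2018).

\bibitem{Taggi19} L. Taggi, Active phase for activated random walks on $\Z^d$, $d\ge3$, with density less than one and arbitrary sleeping rate. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{Taggi} L. Taggi, Essential enhancements in Abelian networks: continuity and uniform strict monotonicity. arXiv:2003.00932.

\bibitem{Thom} A. Thom, A remark about the spectral radius. \emph{Int. Math. Res. Not.} (2015).

\bibitem{Wilson} D. B. Wilson, Generating random spanning trees more quickly than the cover time. \emph{Proc. 28th ACM Symposium on Theory of Computing} (1996).

\end{thebibliography}

\end{document}
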